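\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\al}{\alpha}
\newcommand{\bal}{\bar\alpha}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Fusion rules on star-shaped graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{46L37}
\keywords{subfactors, fusion algebras}

\begin{abstract}
Asaeda and Haagerup showed that each pair in Haagerup's series of candidate principal graphs carries a unique fusion algebra. We determine all fusion algebras whose principal graph is a tree with one triple point and no other branching. The arm lengths and the dual graph are arbitrary. The algebras of Asaeda and Haagerup turn out to be the only ones whose two graphs differ. If the tail has $p-1$ edges and the arms have $r-1\le s-1$ edges, then for $p\ge 3s-1$ a fusion algebra exists if and only if $\gcd(r,s)$ divides $p$, and the bound $3s-1$ is optimal. The analogous criterion holds for any number of arms when the tail is long.
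\end{abstract}
\maketitle

\section{Introduction}

The bimodules of a subfactor of finite index and finite depth multiply according to fusion rules, and such rules can be studied without the subfactor. As in \cite{AH2}, a \emph{fusion algebra} is an associative ring $\A=\bigoplus_{i,j=1}^2\A_{ij}$, whose summands multiply like matrix units, with the following properties.
\begin{itemize}
\item Each $\A_{ij}$ has a finite $\Z$-basis $\cX_{ij}$, and the structure constants are non-negative integers.
\item The units of $\A_{11}$ and $\A_{22}$ are basis elements, and their sum is the unit of $\A$.
\item An involution $U\mapsto\bar U$ maps $\cX_{ij}$ to $\cX_{ji}$ and reverses products. For the inner product that makes the basis orthonormal, $\ip{UV}{Z}=\ip{U}{Z\bar V}=\ip{V}{\bar UZ}$.
\end{itemize}
Fix $\al\in\cX_{12}$. The \emph{principal graph} $\Gamma$ has vertex set $\cX_{11}\sqcup\cX_{12}$, with $\ip{U\al}{V}$ edges between $U$ and $V$. Its root $\one$ is the unit of $\A_{11}$, and is a leaf. The \emph{dual graph} $\Gamma'$ is defined in the same way on $\cX_{22}\sqcup\cX_{21}$, using $\bal$. A connected rooted graph \emph{carries} a fusion algebra if it is the principal graph of one.

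A graph that carries no fusion algebra cannot come from a subfactor. This is how $D_{2n+1}$ and $E_7$ were excluded in \cite{I} and \cite{SV}, and how Bisch \cite{B} excluded one of the series in Haagerup's list \cite{H}.

In this paper we consider all trees with one branch point. For integers $m,p,r_1,\dots,r_m\ge2$, the \emph{star} $S(p;r_1,\dots,r_m)$ consists of a centre $c$, a \emph{tail} of $p-1$ edges from $c$ to the root, and $m$ \emph{arms} of $r_1-1,\dots,r_m-1$ edges starting at $c$. For example,
\[
D_n=S(n-2;2,2),\qquad E_n=S(n-3;2,3),\qquad \Gamma_k=S(4k+4;4,4),
\]
where $\Gamma_k$, $k\ge0$, is Haagerup's series. Its partner $\Gamma_k'$ has the same tail, and its centre has two further neighbours: a leaf, and a vertex with two leaves attached. The pair $(\Gamma_k,\Gamma_k')$ comes from a subfactor exactly for $k=0,1$ (\cite{AH1}, \cite{BMPS}, \cite{AY}). The closest earlier result to ours is the following.

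\begin{theorem}[Asaeda and Haagerup \cite{AH2}]\label{AH}
For every $k\ge0$ there is exactly one fusion algebra with principal graph $\Gamma_k$ and dual graph $\Gamma'_k$.
\end{theorem}

Subfactors with star-shaped principal graphs are studied in \cite{BP}. By \cite{CG}, only finitely many stars with $m=2$ and norm greater than $2$ pass the cyclotomicity test that subfactors must satisfy. At the level of fusion rules we prove the following.

\begin{theorem}\label{main}
Let $\Gamma=S(p;r,s)$ with $r\le s$, and put $h=\gcd(r,s)$.
\begin{itemize}
\item[(a)] If $\Gamma$ carries a fusion algebra, then $h\mid p$. The converse holds if $r=s$ or $p\ge3s-1$. This bound is optimal for every $s\ge3$, since $S(3s-2;s-1,s)$ carries no fusion algebra.
\item[(b)] Let $\A$ be a fusion algebra with principal graph $\Gamma$. Either $\A_{11}$ is commutative and $\Gamma'\cong\Gamma$, or $(\Gamma,\Gamma')=(\Gamma_k,\Gamma'_k)$ for some $k$ and $\A$ is the algebra of Theorem \ref{AH}.
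\item[(c)] For all $p,r,s$, the algebras of the first kind are exactly those assembled, as in Proposition \ref{comm}, from the rings listed in Theorem \ref{list}. If $h=1$, there is at most one.
\end{itemize}
\end{theorem}

Thus both graphs in Theorem \ref{AH} are forced by the assumptions that $\Gamma$ is a star with $m=2$ and that $\Gamma'\not\cong\Gamma$. The second assumption cannot be dropped, because $\Gamma_k$ also carries an algebra of the first kind (Section \ref{equal}). As another example, $E_n$ with $n\ge6$ carries a fusion algebra if and only if $n\ne7,10$.

\begin{theorem}\label{stars}
If $S(p;r_1,\dots,r_m)$ carries a fusion algebra, then $\gcd(r_i,r_j)\mid p$ for all $i\ne j$. There is $p_0=p_0(r_1,\dots,r_m)$ such that the converse holds for $p\ge p_0$.
\end{theorem}

For $m\ge3$ we do not determine the best $p_0$, and we do not classify the algebras.

Section \ref{unique} proves the necessary conditions and Theorem \ref{main}(b). Section \ref{rules} computes the fusion rules for $m=2$, and Section \ref{exist} shows that they are non-negative in the stated range. Section \ref{more} completes the proof of Theorem \ref{stars}.

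\section{Uniqueness and necessary conditions}\label{unique}

\subsection{The module of vertices}
Put $x=q+q^{-1}$ and $[k]=(q^k-q^{-k})/(q-q^{-1})\in\Z[x]$. We use the standard identities
\begin{equation}\label{cheb}
\begin{gathered}
{}[k+l]=[k][l+1]-[k-1][l],\qquad [k-1]^2-[k][k-2]=1,\\
[k]\Z[x]+[l]\Z[x]=[\gcd(k,l)]\Z[x].
\end{gathered}
\end{equation}
Let $\Gamma=S(p;r_1,\dots,r_m)$. Let $\Lambda$ be the lattice with the vertices as orthonormal basis, graded by the parity of the distance from the root. We let $x$ act on $\Lambda$ as the adjacency matrix $\Delta$. If $X_i$ is the end of the $i$-th arm, the vertices are $c$, the $[a]\one$ with $1\le a<p$, and the $[a]X_i$ with $1\le a<r_i$. The $\Z[x]$-module $\Lambda$ has generators $\one,X_1,\dots,X_m$ and defining relations
\begin{equation}\label{rel}
[r_i]X_i=[p]\one\ (=c),\qquad \sum_i[r_i-1]X_i=[p+1]\one .
\end{equation}
So an eigenvector $v$ of $\Delta$, over any field, is determined by its values at the leaves. If its eigenvalue is $\lambda$, then
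\begin{equation}\label{eig}
v(c)=[p](\lambda)\,v(\one)=[r_i](\lambda)\,v(X_i).
\end{equation}

Let $d$ be the Perron--Frobenius unit vector and $\lambda_0$ its eigenvalue. Then $[k](\lambda_0)>0$ for $1\le k\le\max(p,r_1,\dots,r_m)$. The identity $[r][s-k]-[r-k][s]=[k][s-r]$ shows that \emph{$d$ takes different values at two vertices that lie on arms of different lengths and have the same distance from $c$}.

The next lemma is well known; see \cite{HW} for graphs of norm greater than $2$.

\begin{lemma}\label{pos}
The matrix $[k](\Delta)$ has non-negative entries for $0\le k\le\max(p,r_1,\dots,r_m)$.
\end{lemma}
\begin{proof}
Regard the vertices as the simple roots of the Coxeter group of $\Gamma$. For a vertex $V$ put $y_k=[k]V+[k+1]V$; the two summands have opposite parities. The simple reflections at all vertices of the parity opposite to $[k]V$ carry $y_{k-1}$ to $y_k$. As $y_0=V$, every $y_k$ is a root, so its coefficients have one sign \cite[5.4]{Hu}. The sign is positive for $k<\max(p,r_1,\dots,r_m)$, because $\ip{y_k}{d}>0$.
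\end{proof}

Now let $\A$ have principal graph $\Gamma$, so that $\Lambda=\A_{11}\oplus\A_{12}$. The algebra $\A\otimes\mathbb C$ is a finite-dimensional $C^*$-algebra. The sum of the coefficients of the two units is a faithful trace $\tau$, and $\ip UV=\tau(U\bar V)$. On $\A_{12}$ define
\[
RU=U\bal\al=\Delta^2U,\qquad LU=\al\bal U .
\]
These operators are self-adjoint and commute. They agree on the odd part of $C=\R[x]\one$, which contains the odd part of $d$.

We use the involution to regard $\Gamma'$ as a graph on $\cX_{22}\sqcup\cX_{12}$. Then $\bal U$ is the sum of the neighbours of $U\in\cX_{12}$ in $\Gamma'$, so $\ip{LU}{V}$ counts the paths of length two from $U$ to $V$ in $\Gamma'$.

If $p$ is odd, let $c'\in\A_{22}$ be obtained by substituting $x^2=\bal\al$ in $[p]$. Since $\tau$ is a trace, $\|c'\|=\|c\|=1$. Also $\al c'=c\al$. Hence $c'$ is a vertex of $\Gamma'$ with the same neighbours as $c$.

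\subsection{The divisibility condition}

\begin{proposition}\label{div}
If $\Gamma$ carries a fusion algebra, then $\gcd(r_i,r_j)\mid p$ for $i\ne j$.
\end{proposition}
\begin{proof}
Suppose first that $h=\gcd(r_i,r_j)\ge3$. Then $\lambda=2\cos(\pi/h)\neq0$ has an eigenvector supported on the arms $i$ and $j$. So the spectral projection $e$ of $\al\bal$ for $\lambda^2$ is non-zero. The vector $v=e+\lambda^{-1}\Delta e$ is a $\lambda$-eigenvector with $v(\one)=\tau(e)>0$. By \eqref{eig}, $[p](\lambda)=0$, that is, $h\mid p$.

It remains to exclude the case where $p$ is odd and at least two of the $r_k$ are even. Let $b_k=[r_k-1]X_k$ be the neighbour of $c$ on arm $k$. Put $b_k'=[r_k-3]X_k$ if $r_k\ge4$, and $b'_k=0$ otherwise. Put $\varepsilon_k=1$ if $r_k\ge3$, and $\varepsilon_k=0$ otherwise. We have $\bal b_k=c'+\zeta_k$, where $\zeta_k$ is a sum of vertices other than $c'$. Thus
\[
Rb_k=\Delta c+\varepsilon_kb_k+b_k',\qquad Lb_k=\Delta c+\al\zeta_k .
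\]
Since $\sum b_k=[p+1]\one\in C$, we get $\sum\al\zeta_k=\sum(\varepsilon_kb_k+b_k')$. Pairing with $b_l$ gives $\sum_k\ip{\zeta_k}{\zeta_l}=\varepsilon_l$, so $\ip{\al\zeta_l}{b_l}=\|\zeta_l\|^2=\varepsilon_l$. Therefore $\al\zeta_k=\varepsilon_kb_k+b_k''$, where the $b''_k$ are sums of vertices and $\sum b_k''=\sum b_k'$.

As $L$ and $R$ agree on the odd part of $d$, we have $\ip{b_k''}{d}=\ip{b_k'}{d}$. In particular $b_k''\neq0$ exactly when $b_k'\ne0$. So each non-zero $b_k''$ is a single vertex $b_l'$, and comparing the values of $d$ gives $r_l=r_k$. If $r_k\ge4$ is even, then $l=k$, since otherwise the first paragraph would give $r_k\mid p$. Hence $Lb_k=Rb_k$ whenever $r_k$ is even.

By \eqref{eig}, a vector in $\ker\Delta$ is supported on the odd vertices of the arms with $r_k$ even. It is determined by its values at the corresponding $b_k$, which are subject only to having sum zero. So $\ker\Delta=\ker R\ne0$. Moreover $\al\bal$ is invertible in $\A_{11}\otimes\R$, so $L$ is invertible. But for $v\in\ker R$ we have $Lv\in\ker R$, and $\ip{Lv}{b_k}=\ip{v}{Rb_k}=0$ for $r_k$ even. Thus $Lv=0$, a contradiction.
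\end{proof}

\subsection{Fusion rules for the even vertices}
From here to the end of Section \ref{exist}, $\Gamma=S(p;r,s)$, the arms end in $X$ and $Y$, and $h=\gcd(r,s)$ divides $p$. By \eqref{cheb} and \eqref{rel}, $\Lambda/\Z[x]\one\cong\Z[x]/[h]$. This module is generated by $X$, and also by $Y$. Hence $W=\Lambda\cap C^\perp$ has rank $h-1$. Put
\[
w=\frac{[s]}{[h]}Y-\frac{[r]}{[h]}X .
\]
Then $[h]w=0$. The vectors $[b]w$, $1\le b<h$, have entries $0,\pm1$ and disjoint non-empty supports in the arms. So they form a basis of $W$. Since $C$ and $W$ are cyclic, every eigenvalue of $\Delta$ has multiplicity at most $2$, and only roots of $[h]$ can be double.

The operator $R$ is invertible. Indeed, an odd vector in $\ker\Delta$ is orthogonal to $C$, so it lies in $W\otimes\R$. If it is non-zero, then $h$ and $p$ are even. But in that case the kernel of $\Delta$ on $W$ is supported on even vertices.

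Write $\A\otimes\mathbb C=\bigoplus_\pi\operatorname{End}(\mathcal H_\pi\oplus\mathcal H'_\pi)$, where $\A_{11}$ acts on $\mathcal H_\pi$ and $\A_{22}$ on $\mathcal H_\pi'$. Since $R$ is invertible, $\al:\mathcal H_\pi'\to\mathcal H_\pi$ is injective whenever $\mathcal H_\pi\ne0$. In particular $L=R$ on every block with $\dim\mathcal H_\pi=1$.

The double eigenvalues $0$ and $2$ of $\Delta^2$ and the equality of their weights are the basis of the construction in \cite{AH2}. We show that this is the only possible source of non-commutativity.

\begin{proposition}\label{noncomm}
If $\A_{11}$ is not commutative, then $(\Gamma,\Gamma')=(\Gamma_k,\Gamma_k')$ for some $k$.
\end{proposition}
\begin{proof}
Let $\dim\mathcal H_\pi\ge2$. An eigenvalue of $\al\bal$ on $\mathcal H_\pi$ contributes its multiplicity times $\dim\mathcal H_\pi$ to the dimension of an eigenspace of $\Delta^2$ in $\A_{11}\otimes\mathbb C$. That dimension is at most $2$. So $\dim\mathcal H_\pi=2$, and $\al\bal$ has two distinct eigenvalues on $\mathcal H_\pi$, neither of which occurs in another block. Their spectral projections are minimal in the same block, so they have equal traces.

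Each of these eigenvalues is $4\cos^2\theta$ with $0<\theta\le\pi/2$ and $h\theta\in\pi\Z$. The eigenvectors of $\Delta$ for $2\cos\theta$ have the entries $c_0\sin a\theta$, $c_1\sin a\theta$, $c_2\sin a\theta$ at $[a]\one$, $[a]X$, $[a]Y$, subject to one relation $\pm c_0\pm c_1\pm c_2=0$. Their squared norm is $(pc_0^2+rc_1^2+sc_2^2)/2$. So the projection of $\one$ onto this eigenspace has squared norm
\[
\frac{2\sin^2\theta}{p+rs/(r+s)} .
\]
The trace of the spectral projection of $\al\bal$ equals this number if $\theta=\pi/2$, and twice this number otherwise. Equal traces therefore force the two angles to be $\pi/4$ and $\pi/2$. Hence $4\mid h$, the eigenvalues are $2$ and $0$, there is only one such $\pi$, and $\dim\mathcal H_\pi'=1$.

The block $\operatorname{Hom}(\mathcal H_\pi',\mathcal H_\pi)$ is the whole eigenspace of $R$ for the eigenvalue $2$. On it, $L$ is $2$ on the component of $\al$ and $0$ on the orthogonal line. That line is spanned by a vector $w_2\in W$ with entries $\pm1$ at the vertices $[a]X$ and $[a]Y$ with $a\equiv2\pmod 4$, and $0$ elsewhere. Thus
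\[
L=R-\frac{8}{r+s}\,w_2w_2^{t}.
\]
Since $L$ is an integer matrix, $r=s=4$. Hence $p=4k+4$ and $w_2=[2]X-[2]Y$.

The matrix $L$ now shows that in $\Gamma'$ the vertices $[2]X$ and $[2]Y$ are leaves with a common neighbour, which is joined to $c$ by one edge. All entries of $L$ involving $c$ or the tail are those of $R$. So $\Gamma'$ has the same tail as $\Gamma$, and the third neighbour of $c$ is a leaf. That is, $\Gamma'=\Gamma_k'$.
\end{proof}

\subsection{Fusion rules for the remaining vertices}
A \emph{fusion ring on} a star $\Gamma$ will mean a graded commutative ring structure on $\Lambda$ with the following properties. The unit is $\one$, multiplication by $\al=[2]\one$ is $\Delta$, and the structure constants are non-negative. Moreover there is an involutive ring automorphism $\kappa$, permuting the vertices, with
\begin{equation}\label{form}
\ip{UV}{\one}=\ip{U}{\kappa V}.
\end{equation}
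Then $\kappa$ is an automorphism of the rooted graph. For $m=2$ it is the identity, or else $r=s$ and it exchanges the arms.

Suppose that $\cR$ and $\cR'$ are fusion rings on $\Gamma$ in which all products with an odd factor agree. Take the even parts of $\cR$ and $\cR'$ as $\A_{11}$ and $\A_{22}$, and the odd part as both $\A_{12}$ and $\A_{21}$. This defines a fusion algebra $\A(\cR,\cR')$ with both graphs equal to $\Gamma$, since every triple product can be computed in one of the two rings. In particular, a single fusion ring gives a fusion algebra $\A(\cR,\cR)$.

\begin{proposition}\label{comm}
If $\A_{11}$ is commutative, then $\Gamma'\cong\Gamma$ and $\A\cong\A(\cR,\cR')$ for such a pair $\cR,\cR'$.
\end{proposition}
\begin{proof}
Here $L=R$, and the diagonal entries are at most $3$. So $\Gamma'$ has no multiple edges, and the odd vertices have the same degrees and the same numbers of common neighbours in both graphs. Three odd vertices have pairwise common neighbours only if they surround an even centre $c$, and then they also surround $c'$. Hence the even vertices of degree at least $2$ correspond. The even leaves then correspond by counting degrees. We obtain an isomorphism of rooted graphs that fixes the odd vertices; on even vertices we write it $Z\mapsto Z'$, so that $Z\al=\al Z'$. By Proposition \ref{noncomm} applied to $\Gamma'$, the ring $\A_{22}$ is also commutative.

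The involution of $\A_{11}$ fixes $\one$ and commutes with $\Delta^2$, so it preserves $d$ and the distance from the root. Hence it is trivial if $r\ne s$. If $r=s$, it is trivial or exchanges the arms. In all cases it extends to an automorphism $\kappa$ of $\Gamma$.

Since $R$ is invertible, every odd element is $a\al$ with $a\in\A_{11}\otimes\mathbb Q$. For odd $U=a\al$ and $V=b\al$, define $U\cdot V=U\,\overline{\kappa V}=ab\,\al\bal$. Together with the action of $\A_{11}$, this is a fusion ring $\cR$ on $\Gamma$. The mirror-image construction on $\A_{22}\oplus\A_{12}$ gives $\cR'$. We have $UZ'=a\al Z'=aZ\al=ZU$, so the products of even with odd elements agree in $\cR$ and $\cR'$. These determine the products of two odd elements, because $U\cdot V=\Delta(aV)$. By construction, $\A\cong\A(\cR,\cR')$.
\end{proof}

Propositions \ref{noncomm} and \ref{comm}, together with Theorem \ref{AH}, prove Theorem \ref{main}(b).

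\section{Integrality and positivity of the fusion rules}\label{rules}

In this section we do not assume $r\le s$. We first find the rings without imposing positivity.

\begin{lemma}\label{alg}
The commutative associative $\Z[x]$-algebra structures on $\Lambda$ with unit $\one$ correspond bijectively, by $M=XY$, to the solutions $M\in\Lambda$ of
\begin{equation}\label{M}
[r]M=[p]Y,\qquad [s]M=[p]X .
\end{equation}
The other products of generators are
\begin{equation}\label{squares}
\begin{aligned}
X^2&=[p+r-1]X-[r-1][s-1]M,\\
Y^2&=[p+s-1]Y-[r-1][s-1]M .
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
Multiplying the relations \eqref{rel} by $X$ and by $Y$ gives \eqref{M}, the equations
\[
[r]X^2=[p]X,\qquad [r-1]X^2=E:=[p+1]X-[s-1]M,
\]
and their analogues for $Y$. Given \eqref{M}, we have $[r]E=[r-1][p]X$. By \eqref{cheb}, the two equations then have the unique solution $X^2=[r-1]E-[r-2][p]X$, which is \eqref{squares}. So each solution of \eqref{M} defines a commutative unital bilinear product. Over $\R$, the resulting algebra is the direct product of the eigenspaces of $\Delta$. Each factor is unital of dimension at most $2$, and is therefore associative.
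\end{proof}

Let $G_{UV}=\ip{(x-\Delta)^{-1}U}{V}$ and $G=G_{cc}$. From \eqref{rel},
\begin{equation}\label{green}
\begin{gathered}
\frac1G=\frac{[p+1]}{[p]}-\frac{[r-1]}{[r]}-\frac{[s-1]}{[s]},\qquad
G_{YY}=\frac{[s-1]}{[s]}+\frac{G}{[s]^2},\\
G_{XY}=\frac{G}{[r][s]},\qquad G_{X\one}=\frac{G}{[r][p]},\qquad G_{Y\one}=\frac{G}{[s][p]}.
\end{gathered}
\end{equation}
For a Laurent series $E$ in $q^{-1}$, let $\{E\}_a$ be the constant term of $(q^a-q^{-a})E$. Taking the residue at $x=\infty$ gives $\ip{gU}{[a]V}=\{gG_{UV}\}_a$ for $g\in\Z[x]$.

Consider the equation
\begin{equation}\label{bezout}
\xi[r]+\xi'[s]=[p],
\end{equation}
where $\xi,\xi'\in\Z[x]$ are polynomials of the parities of $p-r$ and $p-s$. It is solvable because $h\mid p$. We identify $(\xi,\xi')$ with $(\xi+g[s],\xi'-g[r])$.

\begin{lemma}\label{sol}
The graded algebras of Lemma \ref{alg} that admit an automorphism $\kappa$ as in \eqref{form} are the following.
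\begin{itemize}
\item[(i)] For $\kappa=\mathrm{id}$, there is one for each class of solutions of \eqref{bezout}, given by $M=\xi Y+\xi'X$.
\item[(ii)] For $\kappa\ne\mathrm{id}$, there is one if $r=s$ and $f=p/s$ is odd, and none otherwise. It is given by
\[
M=\phi Y+\tfrac{f+1}{2}(X-Y)+\phi\one-X,\qquad \phi=[p]/[s].
\]
\end{itemize}
\end{lemma}
\begin{proof}
The difference of the two sides of \eqref{form} is a symmetric bilinear form for which $x$ is self-adjoint. It vanishes for $U=\one$, so it descends to $\Lambda/\Z[x]\one$. Hence \eqref{form} is equivalent to
\begin{equation}\label{orth}
\ip{M}{[a]\one}=\ip{[a]X}{\kappa Y}\qquad(1\le a<h).
\end{equation}
The difference of two solutions of \eqref{M} and \eqref{orth} is killed by $[h]$ and is orthogonal to these $[a]\one$. So it lies in $W$.

(i) The element $M=\xi Y+\xi'X$ satisfies \eqref{M}. It satisfies \eqref{orth} because $\xi G_{Y\one}+\xi'G_{X\one}=G_{XY}$. The other solutions of \eqref{bezout} are $(\xi+g[s]/[h],\,\xi'-g[r]/[h])$, and they give $M+gw$. Since $W=\Z[x]w\cong\Z[x]/[h]$, this is the stated bijection. The parity condition says that the product is graded.

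(ii) Here $r=s$, and $\kappa$ is an automorphism exactly when $\kappa M=M$. Since $\kappa=-1$ on $W$, there is at most one solution, even over $\mathbb Q$. Put $\epsilon=1$ for $f$ odd and $\epsilon=-[s-1]$ for $f$ even. Then $\phi\equiv f\epsilon\pmod{[s]}$, and $\epsilon\phi=[1]-[2s-1]+[2s+1]-\cdots$, with all indices less than $p$. It follows that
\[
M=\phi Y+\tfrac{f+1}2\epsilon(X-Y)+\epsilon(\phi\one-X)
\]
satisfies \eqref{M}, \eqref{orth} and $\kappa M=M$. It is integral exactly when $f$ is odd.
\end{proof}

We now compute the coefficients in case (i). Put $z=q^{-2}$ and
\begin{gather*}
u=z+\dots+z^{r-1},\qquad u'=z+\dots+z^{s-1},\\
\Phi=\frac1{1-uu'}=\sum\varphi_ez^e,\qquad F=\frac{\Phi}{1-z^s},\qquad H=\frac{u\Phi}{1-z^s}.
\end{gather*}
We write $F_e$ for the coefficient of $z^e$ in $F$, which is zero for $e<0$, and likewise for other series. Let $\chi_e=1$ if $s\mid e$, and $\chi_e=0$ otherwise. Let $\tau_s(g)$ be the coefficient of $[1]$ when $g$ is reduced modulo $[s]$ and expanded in $[1],\dots,[s-1]$. Then $\tau_s(g[a])=\{g[s-1]/[s]\}_a$. Also, $\tau_s([k][l])$ is $1$ if $k\equiv l$ and $-1$ if $k\equiv-l\pmod{2s}$, and it is $0$ if both or neither hold. A prime on any of these symbols indicates that $(Y,s,\xi)$ and $(X,r,\xi')$ have been interchanged.

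\begin{lemma}\label{coef}
In case (i), put $A=\ip{XY}{[a]Y}$ and $B=\ip{Y^2}{[a]Y}$, where $1\le a<s$. Then
\begin{align}
A&=F_i-F_j+\tau_s(\xi[a]),& i+j&=p+1-r-2s,\tag{A}\\
B&=H_i-H_j-\tau_s([r-1][s-1]\xi[a]),& i+j&=p+1-3s,\tag{B}
\end{align}
where $i-j=a$ in both formulas. If $i$ and $j$ are not integers, the coefficient vanishes by parity.
\end{lemma}
\begin{proof}
If $E=q^N\sum E_ez^e$, then $\{E\}_a=E_i-E_j$ with $i+j=N$ and $i-j=a$. Since $[r]=q^{r-1}(1+u)$ and $[r-1]=q^ru$, formula \eqref{green} gives $G_{XY}=q^{1-r-s}\Phi$ up to a factor $1+O(z^p)$. Such factors do not affect the coefficients needed below, and we drop them. We have
\[
\xi G_{YY}+\xi'G_{XY}=\xi\frac{[s-1]}{[s]}+\frac{[p]}{[s]}G_{XY}
=\xi\frac{[s-1]}{[s]}+q^{p+1-r-2s}F,
\]
which proves (A).

By \eqref{cheb} and \eqref{green},
\[
[p+s-1]-\frac{[p][r-1][s-1]}{[r]}=[p]\Big(\frac1{[s]}+\frac{[s-1]}{G}\Big).
\]
So \eqref{squares} gives
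\[
B=\Big\{\frac{[p]G}{[s]^3}+\frac{[p][s-1]}{[s]^2}\Big\}_a+\tau_s([p+s-1][a])-\tau_s([r-1][s-1]\xi[a]).
\]
Using $(1+u)\Phi=1+(1+u')u\Phi$, the series in braces is
\[
q^{p+1-3s}\Big(H+\frac{1-z}{(1-z^s)^2}+\frac{z^{1-s}-1}{(1-z^s)^2}\Big)
=q^{p+1-3s}\Big(H+\frac{z^{1-s}}{1-z^s}\Big).
\]
As $j>1-2s$, the last fraction contributes $\chi_{i-1}-\chi_{j-1}$. This cancels against $\tau_s([p+s-1][a])=\chi_{j-1}-\chi_{i-1}$.
\end{proof}

\begin{theorem}\label{list}
Let $h\mid p$. The fusion rings on $S(p;r,s)$ are exactly the following:
\begin{itemize}
\item[(i)] the rings of Lemma \ref{sol}(i) for which all the numbers $A$ and $B$ of Lemma \ref{coef}, and all the corresponding numbers $A'$ and $B'$, are non-negative;
\item[(ii)] the ring of Lemma \ref{sol}(ii), when $r=s$ and $p/s$ is odd.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma \ref{pos}, all structure constants are non-negative as soon as $XY$, $X^2$ and $Y^2$ have non-negative coefficients. Their coefficients on the tail and at $c$ are non-negative, since $\ip{UV}{[k]\one}=\ip{[k]U}{\kappa V}$. In case (i) we also have $\ip{X^2}{[a]Y}=\ip{XY}{[a]X}$. For $a<s$ this is non-negative by Lemma \ref{pos}, once $XY$ has non-negative coefficients. The same applies to $\ip{Y^2}{[a]X}$. Only $A,B,A',B'$ remain. The positivity of the ring in (ii) is checked in Section \ref{equal}.
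\end{proof}

Together with Proposition \ref{comm}, this proves Theorem \ref{main}(c), since \eqref{bezout} has only one class of solutions when $h=1$.

\begin{remark}
Parametrize the classes of solutions by $M+\sum_{b<h}g_b[b]w$. The vectors $[b]w$ have disjoint supports, and $[r-1][s-1]$ permutes them up to sign. So each inequality in (i) involves at most one $g_b$, and the rings in (i) correspond to the integer points of a box.
\end{remark}

\section{Existence of the fusion algebra}\label{exist}

For integers $t,t'$ put $P=tr+t's$ and
\[
\xi=\frac{[tr]}{[r]}[t's+1],\qquad \xi'=-\frac{[t's]}{[s]}[tr-1],\qquad \iota_e=\sum_{l=0}^{t-1}\chi_{e-lr}.
\]
For $t<0$, the sum $\sum_{l=0}^{t-1}$ means $-\sum_{l=t}^{-1}$. We define $\iota'$ symmetrically, using $t'$. By \eqref{cheb}, $\xi[r]+\xi'[s]=[P]$. Moreover
\begin{equation}\label{iota}
\iota_e=\iota_{P-r-e},\qquad \iota_e-\iota_{e-r}=\chi_e-\chi_{e-P}.
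\end{equation}

\begin{lemma}\label{periodic}
For integers $k$ and $e$,
\begin{align*}
\tau_s(\xi[k])&=\iota_{e-1}-\iota_e&&\text{if }2e=P+1-r-2s+k,\\
-\tau_s([r-1][s-1]\xi[k])&=\iota_e-\iota_{e-1}-\chi_e+\chi_{e-P}&&\text{if }2e=P+1-3s+k.
\end{align*}
The same formulas hold with primes.
\end{lemma}
\begin{proof}
Modulo $[s]$ we have $[t's+1][k]\equiv[k+t's]$. Hence $\xi[k]\equiv\sum_{l=0}^{t-1}[k+P-r-2lr]$, which gives the first formula. By \eqref{cheb}, modulo $[s]$,
\[
-[r-1][s-1][k]\equiv[r-1][k+s]=[r][k+s+1]-[k+r+s].
\]
So the second left-hand side is $\tau_s([P][k+s+1])-\tau_s(\xi[k+r+s])$, and the first formula applies. For the primed versions, use $-[tr-1][k]\equiv[k+tr]\pmod{[r]}$.
\end{proof}

Take $P=p$. By Lemma \ref{periodic} and \eqref{iota}, formulas (A) and (B) become $A=\Psi_i-\Psi_j$ and $B=\Theta_i-\Theta_j$, where
\begin{equation}\label{PT}
\Psi_e=F_e-\iota_e,\qquad \Theta_e=H_e+\iota_e-\chi_e-\chi_{e-1}.
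\end{equation}
The three subsections below prove the remaining assertions of Theorem \ref{main}(a).

\subsection{Equal arms}\label{equal}
Let $r=s$ and $p=fs$. Then $t+t'=f$ and $\iota=t\chi$. In both (A) and (B), $i+j=(f-3)s+1$, so $\chi_i=\chi_{j-1}$ and $\chi_j=\chi_{i-1}$. We have
\[
F+H=\frac1{(1-u)(1-z^s)},\qquad F-H=\frac{1-z}{(1-z^s)^2}.
\]
The first series has non-decreasing coefficients, because $(1-z)/(1-u)=1+(u-z)/(1-u)$. The second has coefficient $l+1$ at $ls$ and $-(l+1)$ at $ls+1$ for $l\ge-1$, and zero at all other indices. As $j>1-2s$, we obtain
\[
A+B\ge0,\qquad A-B=(f-1-2t)(\chi_i-\chi_j).
\]
If $|f-1-2t|\le1$, the integers $A$ and $B$ are therefore both non-negative. For $f$ even, $t=t'=f/2$ gives a fusion ring.

For $f$ odd, take $t=(f-1)/2$. The algebra of Lemma \ref{sol}(i) then has $XY=\phi Y+\frac{f+1}2(X-Y)$. Passing to the algebra of Lemma \ref{sol}(ii) adds $\phi\one-X$ to $XY$, and by \eqref{squares} it subtracts the same vector from $Y^2$. In the new algebra, $XY$ and $Y^2$ have the coefficients $A$ and $B$ at $[a]Y$. The coefficient of $Y^2$ at $[a]X$ is $A$ or $A+1$. The other coefficients on the arms follow by applying $\kappa$. So this is a fusion ring, which also completes the proof of Theorem \ref{list}.

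\subsection{Coprime arms}
Let $h=1$. Choose $0<\bar r<s$ and $0<\bar s<r$ with $r\bar r+s\bar s=1+rs$. In this subsection we take $P=1$ and $(t,t')=(\bar r,\bar s-r)$. Then
\[
\iota_e=\lfloor e\bar r/s\rfloor-\lfloor(e-1)\bar r/s\rfloor\in\{0,1\},\qquad\iota_0=1,\quad\iota_1=0.
\]
The same holds for $\iota'$ after adding a constant, which changes none of our formulas. The pair $([p]\xi,[p]\xi')$ solves \eqref{bezout}. Since $[p][a]=[p-a+1]+[p-a+3]+\dots+[p+a-1]$, the formulas of Lemma \ref{periodic} telescope. They give $A=\Psi_i-\Psi_j$ and $B=\Theta_i-\Theta_j$, where now
\[
\Psi_e=F_e-\iota_e,\qquad\Theta_e=H_e+\iota_e-\chi_e .
\]

\begin{lemma}\label{mono}
Let $j<i$. Then $\Psi_i\ge\Psi_j$ if $i\ge0$, and $\Theta_i\ge\Theta_j$ if $i\ge1$. The same holds with primes.
\end{lemma}
\begin{proof}
Let $\nu_e$ be the coefficient of $z^e$ in $1/((1-z^r)(1-z^s))$. The integer solutions of $kr+ls=e$ are $(k,l)=(e\bar r-ns,\ e\bar s-(e-n)r)$ with $n\in\Z$. This gives Popoviciu's formula
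\[
\nu_e=\lfloor e\bar r/s\rfloor+\lfloor e\bar s/r\rfloor-e+1\qquad(e\ge-1).
\]
So $\nu_e-\nu_{e-1}=\iota_e+\iota_e'-1$ for $e\ge0$. Since
\[
F+F'=\frac\Phi{1-z}+\frac{1-z}{(1-z^r)(1-z^s)},
\]
we get $\Psi_e+\Psi'_e=\varphi_1+\dots+\varphi_e$ for $e\ge0$. Also $\Psi_e-\Psi_{e-s}=\varphi_e$ and $\Psi'_e-\Psi'_{e-r}=\varphi_e$. Hence, for $e\ge1$,
\[
\Psi'_e-\Psi'_{e-1}=\Psi_{e-1}-\Psi_{e-s},\qquad \Psi_e-\Psi_{e-1}=\Psi'_{e-1}-\Psi'_{e-r}.
\]
Both sequences vanish at $0$ and are non-positive before it. The claims for $\Psi$ and $\Psi'$ follow by simultaneous induction on $i$.

By \eqref{iota}, $\Theta_e-\Theta_{e-1}=\Psi_{e-1}-\Psi_{e-r}$, which is non-negative for $e\ge1$. Finally, $\Theta_1=1$ and $\Theta_e\in\{0,1\}$ for $e\le0$.
\end{proof}

The inequalities not covered by Lemma \ref{mono} involve only $\iota$. So we have a purely arithmetic criterion for every $p$.

\begin{proposition}\label{coprime}
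Let $\gcd(r,s)=1$. Then $S(p;r,s)$ carries a fusion algebra if and only if, for all integers $i,j$ with $0<i-j<s$,
\begin{align*}
\iota_i&\le\iota_j&&\text{whenever }i+j=p+1-r-2s\text{ and }i<0,\\
\iota_i-\chi_i&\ge\iota_j-\chi_j&&\text{whenever }i+j=p+1-3s\text{ and }i\le0,
\end{align*}
and the same holds with $r$ and $s$ interchanged.
\end{proposition}

If $r<s$ and $p\ge3s-1$, all these conditions are vacuous. If $r=s-1\ge2$ and $p=3s-2$, then $\bar r=s-1$ and $\iota_{-1}=1$, so the second condition fails at $(i,j)=(0,-1)$. In this case $\ip{Y^2}{Y}=-1$. This proves that the bound in Theorem \ref{main}(a) is optimal. For $(r,s)=(2,3)$ and $3\le p\le7$, the conditions fail exactly for $p=4$ and $p=7$, that is, for $E_7$ and $E_{10}$.

\subsection{The remaining case}
Let $r<s$, $h\ge2$ and $p\ge3s-1$. Then $s\ge r+2\ge4$ and $p\ge3s$. Let $\delta_e$, $\eta_e$, $\eta_e'$ be the increments of the coefficient sequences of $\Phi-1$, $u\Phi-z$, $u'\Phi-z$. They vanish for $e\le1$.

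\begin{lemma}\label{growth}
All these increments are non-negative. Moreover:
\begin{itemize}
\item[(a)] $\delta_e\ge1$ if $e$ is a positive multiple of $h$;
\item[(b)] $\delta_e\ge e-2$ if $r\ge4$;
\item[(c)] for $e\ge3$ we have $\eta'_e\ge\delta_{e-1}$, and $\eta_e\ge\delta_{e-1}$ unless $e=r=3$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\varphi_0=1$, $\varphi_1=0$ and $\varphi_2=1$. From $(1-z)(\Phi-1)=u(z-z^s)\Phi$ we get
\[
\delta_e=\sum_{k=2}^r(\varphi_{e-k}-\varphi_{e-k-s+1}).
\]
By induction, all terms are non-negative, and $\varphi_k\le\varphi_e$ for $k\le e$ except when $(k,e)=(0,1)$.

The term $k=2$ gives $\delta_e\ge\delta_{e-2}$ for $e\ge4$. Since $\delta_2=1$, and $\delta_3=1$ when $r\ge3$, this proves (a). If $r\ge4$, then $\delta_4=2$ and $\delta_5\ge3$, and $\delta_e\ge\delta_{e-2}+\delta_{e-3}+\delta_{e-4}$ for $e\ge6$. This proves (b). Finally, $\eta_2,\eta_2'\ge0$, and for $e\ge3$ we have $\eta_e=\varphi_{e-1}-\varphi_{e-r}\geq 0$ and $\eta_e'=\varphi_{e-1}-\varphi_{e-s}$. This gives (c).
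\end{proof}

Write $p=tr+t's$ with $1\le t\le s/h$, and put
\[
\tilde F=\frac{\Phi-1}{1-z^s},\qquad\tilde H=\frac{u\Phi-z}{1-z^s},\qquad\sigma_e=\iota_e-\chi_e .
\]
The series $\tilde F,\tilde H,\tilde F',\tilde H'$ have non-decreasing coefficients. In all four families of coefficients $i+j\ge1$. So $j>1-s$ in (A) and (B), and $j>1-r$ in their primed versions. By \eqref{PT},
\[
A=\tilde F_i-\tilde F_j-\sigma_i+\sigma_j,\qquad B=\tilde H_i-\tilde H_j+\sigma_i-\sigma_j,
\]
and likewise with primes. Both $\sigma$ and $\sigma'$ are supported on multiples of $h$.

\smallskip\noindent\emph{The coefficients $A$ and $B$.} Here $\sigma_e\in\{0,1\}$ and $\sigma_0=0$. For $A$ we may assume $\sigma_i=1$, and then $\tilde F_i-\tilde F_j\ge\delta_i\ge1$.

For $B$ we may assume $\sigma_j=1$, so $j$ is a non-zero multiple of $h$. If $j>0$, then $\tilde H_i-\tilde H_j\ge\eta_{j+1}\ge\delta_j\ge1$. The exception in Lemma \ref{growth}(c) does not occur, because $h$ divides both $j$ and $r$. If $j<0$, then $i\ge3$, and $\tilde H_i-\tilde H_j\ge\tilde H_3\ge\varphi_2=1$.

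\smallskip\noindent\emph{The coefficients $A'$ and $B'$ when $r\mid s$.} Here $h=r$, $s\ge2r$ and $\sigma'=(t'-1)\chi'$, with $1\le t'-1\le(p-r-s)/s$.

For $A'$ we may assume $r\mid i$. From $2i\ge p+2-2r-s$ we get $p-r-s<2i+r$. So $t'-1<i/r+1/2$, and hence $t'-1\le i/r$. On the other hand,
\[
\tilde F_i'-\tilde F_j'\ge\delta_r+\delta_{2r}+\dots+\delta_i\ge i/r .
\]

For $B'$ we may assume $r\mid j$. From $2j\ge p+2-4r$ we get $p-r-s<2j+r$, and hence $t'-1\le j/r$. On the other hand,
\[
\tilde H_i'-\tilde H_j'\ge\eta'_{r+1}+\eta'_{2r+1}+\dots+\eta'_{j+1}\ge j/r .
\]

\smallskip\noindent\emph{The coefficients $A'$ and $B'$ when $r\nmid s$.} Here $r\ge2h\ge4$. Put $y=p-3s$, so that $y=0$ or $y\ge2$. Put $K=\iota_0'=\lceil t'h/r\rceil$. Since $t'>-r/h$, we have $K\ge0$. The values of $\sigma'$ lie in $\{0,K-1,K\}$.

From $t'<3+y/s$ we get $t'\le2+y/2$. As $K\le\max(1,\lceil t'/2\rceil)\le\max(1,t'-1)$, any two values of $\sigma'$ differ by at most $1+y/2$. For $A'$ we have $i\ge3+y/2$, so $\tilde F_i'-\tilde F'_j\ge\delta_i\ge1+y/2$. For $B'$ we have $i\ge4+y/2$, so $\tilde H_i'-\tilde H_j'\ge\eta_i'\ge\delta_{i-1}\ge1+y/2$.

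\smallskip
All the coefficients are non-negative, and the proof of Theorem \ref{main} is complete. \qed

\section{Existence for stars with more arms}\label{more}

The necessity in Theorem \ref{stars} is Proposition \ref{div}, and the case $m=2$ is covered by Theorem \ref{main}. So let $m\ge3$. Let $n$ be the least common multiple of the numbers $\gcd(r_i,r_j)$, $i\ne j$, and assume $n\mid p$. Eigenspaces may now have dimension greater than $2$, so associativity is no longer automatic. We obtain it by constructing a second operator that commutes with $\Delta$. Write $\cO=\Z[x]$.

\begin{lemma}\label{smith}
There are monic polynomials $E_m\mid\dots\mid E_2\mid E_1$, each even or odd, with $E_2\mid[n]$, such that
\[
\cO\one\cong\cO/E_1,\qquad\Lambda/\cO\one\cong\bigoplus_{k=2}^m\cO/E_k .
\]
The summands can be taken with even generators.
\end{lemma}
\begin{proof}
Let $E_1$ be the minimal polynomial of $\Delta$. Suppose that a $\lambda$-eigenvector vanishes at $\one$. Then $[r_i](\lambda)=0$ for at least two indices $i$, so $[p](\lambda)=0$. The tail and one of these arms then support a $\lambda$-eigenvector that does not vanish at $\one$. Hence $\cO\one\cong\cO/E_1$.

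Using the generators $[r_i-1]X_i$, the relations \eqref{rel} give
\[
\Lambda/\cO\one\cong\Big(\bigoplus_i\cO/[r_i]\Big)\Big/\cO(1,\dots,1).
\]
Write $[k]=\prod_{1<l\mid k}\psi_l$, where the roots of $\psi_l$ are the numbers $2\cos(\pi a/l)$ with $0<a<l$ and $\gcd(a,l)=1$. By \eqref{cheb}, $\psi_k$ and $\psi_l$ generate the unit ideal if neither of $k,l$ divides the other.

Let $P$ and $Q$ be products of the $\psi_l$ over index sets that are closed under taking divisors greater than $1$. Write $P=gP'$ and $Q=gQ'$ with $g=\gcd(P,Q)$. Then $aP'+bQ'=1$ for some $a,b\in\cO$, and we can take both terms even. The map
\[
(y_1,y_2)\mapsto(bQ'y_1+aP'y_2,\ y_1-y_2)
\]
is a graded isomorphism $\cO/P\oplus\cO/Q\to\cO/\operatorname{lcm}(P,Q)\oplus\cO/g$ that sends $(1,1)$ to $(1,0)$.

Applying it repeatedly splits off $\cO(1,\dots,1)$ and leaves $m-1$ cyclic summands killed by $[n]$. Further applications arrange their annihilators in a chain. The generators have the parity of $p$. If $p$ is odd, then $n$ is odd and $x$ is invertible modulo $[n]$, so we may multiply the generators by $x$.
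\end{proof}

\begin{lemma}\label{T}
There is a symmetric, parity-preserving integer matrix $T$ commuting with $\Delta$ such that $[n]T=0$ and $\Lambda=\Z[\Delta,T]\one$.
\end{lemma}
\begin{proof}
We first choose even vectors $g_1=\one,g_2,\dots,g_m$. With $\Lambda_0=0$ and $\Lambda_j=\cO g_1+\dots+\cO g_j$, we require
\begin{equation}\label{flag}
\Lambda_j/\Lambda_{j-1}\cong\cO/E_j,\qquad\Lambda/\Lambda_j\cong\bigoplus_{k>j}\cO/E_k,\qquad\Lambda=\Lambda_j+\Lambda_{j-1}^\perp,
\end{equation}
with even generators in the direct sum. For $j=1$ this is Lemma \ref{smith}.

Suppose that \eqref{flag} holds up to some $j<m$, and put $\cO_j=\cO/E_j$. The $\cO_j$-module $\operatorname{Hom}_\Z(\cO_j,\Z)$ is free of rank one, generated by the functional $\ell$ that takes the coefficient of $x^{\deg E_j-1}$. Since $\Lambda$ is unimodular and $\Lambda/\Lambda_j$ is torsion-free,
\begin{equation}\label{dual}
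\Lambda_{j-1}^\perp/\Lambda_j^\perp\cong\operatorname{Hom}_\Z(\Lambda_j/\Lambda_{j-1},\Z)\cong\cO_j .
\end{equation}
The finite module $Q=\Lambda/(\Lambda_j+\Lambda_j^\perp)$ is a quotient of this one by \eqref{flag}, so it is cyclic.

Let $e_{j+1},\dots,e_m$ be even vectors lifting the generators of $\Lambda/\Lambda_j$. For each maximal ideal $\mathfrak m$ in the support of $Q$, take the least $k$ with $e_k\notin\mathfrak mQ$. This $k$ is unchanged under $x\mapsto-x$, so it depends only on $\mathfrak m\cap\Z[x^2]$. By the Chinese remainder theorem there are $b_k\in\Z[x^2]$ such that
\[
g_{j+1}=e_{j+1}+\sum_{k>j+1}b_ke_k
\]
generates $Q$. Since $E_{j+1}$ kills $\Lambda/\Lambda_j$, the conditions \eqref{flag} hold for $j+1$.

We now construct $T$. Fix $j<m$. Every $y\in\Lambda_{j-1}^\perp$ is killed by $E_j$, because $E_j\Lambda\subset\Lambda_{j-1}$. So $y$ defines an $\cO$-linear map $\theta_y:\Lambda\to\cO_j$ by
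\[
\ell(a\,\theta_y(v))=\ip{ay}{v}\qquad(a\in\cO).
\]
This map vanishes on $\Lambda_{j-1}$. By \eqref{dual} there is a homogeneous $w\in\Lambda_{j-1}^\perp$ with $\theta_w(g_j)=1$. For even $y\in\Lambda_{j-1}^\perp$ put
\[
S_yv=\theta_w(v)\,y+\theta_y(v)\,w-\theta_y(g_j)\,\theta_w(v)\,w .
\]
Then $S_y$ is symmetric, $\cO$-linear and parity-preserving. It kills $\Lambda_{j-1}$ and sends $g_j$ to $y$.

Start with $T=0$. For $j=1,\dots,m-1$ in turn, add $S_y$ to $T$, where $y\in\Lambda_{j-1}^\perp$ is even and $y\equiv g_{j+1}-Tg_j$ modulo $\Lambda_j$. Such a $y$ exists by \eqref{flag}. In the end, $Tg_j\equiv g_{j+1}$ modulo $\Lambda_j$ for all $j<m$. Hence $\Z[\Delta,T]\one=\Lambda_m=\Lambda$.

For $j\ge2$ we have $[n]S_y=0$, because $E_j\mid[n]$. For $j=1$, choose $y=g_2-\theta_w(g_2)\one$. Then $[n]y\in\Lambda_1\cap\ker\theta_w=0$, so again $[n]S_y=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{stars}]
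It suffices to let $p$ run through one residue class modulo $2n$. By \eqref{rel}, the graded module $\Lambda/[n]\Lambda$ is the same for all such $p$, and the vertices map into a fixed finite subset of it. Choose $T$ as in Lemma \ref{T} for one $p$. The form $\ip{T\,\cdot}{\cdot}$ factors through $\Lambda/[n]\Lambda$. So it defines, for every $p$ in the class, a symmetric parity-preserving integer matrix $T$ commuting with $\Delta$. Its entries are bounded, and those indexed by the root and the arms do not depend on $p$.

We check that $\Lambda=\Z[\Delta,T]\one$ for all these $p$, using the Hautus test from control theory. Reducing modulo primes and passing to orthogonal complements, we see that this equality fails exactly when, over some algebraically closed field, $\Delta$ and $T$ have a common eigenvector vanishing at $\one$. Such a vector vanishes on the tail and at $c$. For $v$ supported on the arms, put
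\[
K_{\lambda,\mu}v=\big((\Delta-\lambda)v,\ \ (T-\mu)v|_{\text{root and arms}}\big).
\]
An eigenvector of $\Delta$ is determined by its values at the leaves. So the common eigenvectors in question are exactly the non-zero elements of the kernels of the maps $K_{\lambda,\mu}$. These maps do not depend on $p$, so they are all injective.

Evaluation at $\one$ now identifies the commutative ring $\Z[\Delta,T]$ with $\Lambda$. This makes $\Lambda$ a graded ring satisfying \eqref{form} with $\kappa=\mathrm{id}$. Its structure constants are given by the usual formula for graph algebras (cf.\ \cite{P}),
\[
\ip{UV}{Z}=\sum_v\frac{v(U)v(V)v(Z)}{v(\one)},
\]
where $v$ runs over a real orthonormal basis of common eigenvectors of $\Delta$ and $T$. If one of the vertices $U,V,Z$ is $c$ or lies on the tail, this number is non-negative by Lemma \ref{pos}. So let all three lie on the arms, with even total parity.

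Let $v$ have eigenvalues $\lambda\in[-2,2]$ and $\mu$, and rescale it so that $v(\one)=1$. Its entries on the tail and at $c$ are at most $p$ in absolute value, and $\mu=O(p)$. So its restriction $v'$ to the arms satisfies $K_{\lambda,\mu}v'=O(p^2)$. The maps $K_{\lambda,\mu}$ are uniformly bounded below for $\lambda\in[-2,2]$ and $\mu\in\R$. This is clear for large $|\mu|$, and follows from compactness otherwise. Hence $v(Z)/v(\one)=O(p^2)$. For the orthonormal basis we have $\sum_v|v(U)v(V)|\le1$, so these eigenvectors contribute $O(p^2)$ in total.

Deleting $c$ leaves a union of paths. By interlacing, $\pm\lambda_0$ are the only eigenvalues outside $[-2,2]$. They contribute $2d(U)d(V)d(Z)/d(\one)$. Write $\lambda_0=q+q^{-1}$ with $q>1$. For $p\ge3$, the number $q$ is bounded and bounded away from $1$, because $\Gamma$ contains $S(3;2,2,2)$ and has degrees at most $m+1$. We have $d([a]\one)\le q^{a-p}d(c)$, and the entries of $d$ on the arms are comparable to $d(c)$. So these entries are bounded below, while $d(\one)\le q^{1-p}$. The contribution of $\pm\lambda_0$ therefore grows exponentially in $p$.

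For large $p$ all structure constants are non-negative. We have a fusion ring $\cR$ on $\Gamma$, and $\A(\cR,\cR)$ is the required fusion algebra.
\end{proof}

\begin{thebibliography}{BMPS}

\bibitem[AH1]{AH1} Asaeda, M. and Haagerup, U. (1999). Exotic subfactors of finite depth with Jones indices $(5+\sqrt{13})/2$ and $(5+\sqrt{17})/2$. \emph{Communications in Mathematical Physics}, \textbf{202}, 1--63.

\bibitem[AH2]{AH2} Asaeda, M. and Haagerup, U. (2011). Fusion rules on a parametrized series of graphs. \emph{Pacific Journal of Mathematics}, \textbf{253}, 257--288. arXiv:1008.5364.

\bibitem[AY]{AY} Asaeda, M. and Yasuda, S. (2009). On Haagerup's list of potential principal graphs of subfactors. \emph{Communications in Mathematical Physics}, \textbf{286}, 1141--1157.

\bibitem[BMPS]{BMPS} Bigelow, S., Morrison, S., Peters, E. and Snyder, N. (2012). Constructing the extended Haagerup planar algebra. \emph{Acta Mathematica}, \textbf{209}, 29--82.

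\bibitem[BP]{BP} Bigelow, S. and Penneys, D. (2014). Principal graph stability and the jellyfish algorithm. \emph{Mathematische Annalen}, \textbf{358}, 1--24.

\bibitem[B]{B} Bisch, D. (1998). Principal graphs of subfactors with small Jones index. \emph{Mathematische Annalen}, \textbf{311}, 223--231.

\bibitem[CG]{CG} Calegari, F. and Guo, Z. (2015). Abelian spiders. arXiv:1502.00035.

\bibitem[H]{H} Haagerup, U. (1994). Principal graphs of subfactors in the index range $4<[M:N]<3+\sqrt2$. In \emph{Subfactors (Kyuzeso, 1993)}, World Scientific, 1--38.

\bibitem[HW]{HW} de la Harpe, P. and Wenzl, H. (1987). Op\'erations sur les rayons spectraux de matrices sym\'etriques enti\`eres positives. \emph{Comptes Rendus de l'Acad\'emie des Sciences, S\'erie I}, \textbf{305}, 733--736.

\bibitem[Hu]{Hu} Humphreys, J. E. (1990). \emph{Reflection Groups and Coxeter Groups}. Cambridge University Press.

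\bibitem[I]{I} Izumi, M. (1991). Application of fusion rules to classification of subfactors. \emph{Publications of the RIMS, Kyoto University}, \textbf{27}, 953--994.

\bibitem[P]{P} Pasquier, V. (1987). Operator content of the ADE lattice models. \emph{Journal of Physics A}, \textbf{20}, 5707--5717.

\bibitem[SV]{SV} Sunder, V. S. and Vijayarajan, A. K. (1993). On the non-occurrence of the Coxeter graphs $\beta_{2n+1}$, $D_{2n+1}$ and $E_7$ as the principal graph of an inclusion of II$_1$ factors. \emph{Pacific Journal of Mathematics}, \textbf{161}, 185--200.

\end{thebibliography}

\end{document}
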